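\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Blow-up for a quasilinear wave equation]{\bf On the blow-up of smooth solutions for the wave equation $u_{tt}=c(u)^2\,u_{xx}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glassey, Hunter and Zheng asked whether smooth solutions of the one-dimensional equation $u_{tt}=c(u)^2u_{xx}$ always exist globally in time. Sugiyama recently proved that they do when $c$ is monotone. We show that the answer is negative in general. There exist smooth speeds $c$, arbitrarily close to a constant and with bounded derivatives of all orders, and smooth compactly supported initial data for which the solution blows up in finite time.
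\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation}
We study the Cauchy problem
\begin{equation}\label{W}
u_{tt}\ =\ c(u)^2\,u_{xx},\qquad (u,u_t)|_{t=0}\ =\ (u_0,u_1),\qquad x\in\R,
\end{equation}
where the speed satisfies
\begin{equation}\label{hyp}
c\in C^\infty(\R),\qquad \inf c\ >\ 0,\qquad c^{(k)}\in L^\infty(\R)\quad\text{for all }k\geq0 .
\end{equation}
The Riemann variables $R\eqdef u_t+c\,u_x$ and $S\eqdef u_t-c\,u_x$ obey
\begin{equation}\label{Ric}
R_t-c\,R_x\ =\ \frac{c'}{2c}\,S\,(R-S),\qquad S_t+c\,S_x\ =\ \frac{c'}{2c}\,R\,(S-R).
\end{equation}
There is no $R^2$ in the first equation and no $S^2$ in the second, so the usual Riccati mechanism of blow-up is absent. Glassey, Hunter and Zheng \cite{GHZ2} suggested that \eqref{W} might have global smooth solutions for arbitrary smooth data, and left open the problem of finding a proof or a counterexample. The best result so far is due to Sugiyama \cite{Sug1}. He proved global well-posedness for all data in $H^s\times H^{s-1}$, $s>3/2$, when $c$ is non-decreasing, bounded, bounded away from zero and has a bounded derivative. We give a counterexample in the class \eqref{hyp}. In particular, the monotonicity in \cite{Sug1} cannot be dropped, even if $c$ is almost constant.

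An identity in Section \ref{sec:der} resembles the main tool in Guelmame's analysis of the modified Serre--Green--Naghdi equations \cite[Lemma 5]{Gue}, which goes back to \cite{GHZ1}. There one integrates the energy equation over a characteristic triangle, and the integral of each wave along the characteristics of the other family is then controlled by the energy on the base. No such energy is available for \eqref{W}, but a similar computation applies to the balance law
\begin{equation}\label{bal}
\left[\,u_t/c\,\right]_t\ -\ \left[\,c\,u_x\,\right]_x\ =\ -\frac{c'}{2c^2}\left(R^2+S^2\right).
\end{equation}
The transversal integrals now measure the increase of $u$ between the base and the vertex. Where $c$ is constant, they are given exactly by a quantity carried by the base, which we call the mass. The mass is spent as $u$ increases, and it determines how many oscillations of $c$ the solution can meet inside the triangle. We show that suitable oscillations of $c$ return more mass than they cost. Consequently $u$ can increase without bound in a bounded triangle.

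\subsection{Other similar equations}
Equation \eqref{W} is the case $\lambda=0$ of the family
\begin{equation*}
u_{tt}\ =\ c(u)^2\,u_{xx}\ +\ \lambda\,c(u)\,c'(u)\,u_x^2,\qquad 0\leq\lambda\leq2,
\end{equation*}
introduced in \cite{GHZ2}. The case $\lambda=2$ is the $p$-system, for which the formation of singularities is classical \cite{Lax}. The case $\lambda=1$ is the variational wave equation, treated in \cite{GHZ1}. Blow-up for $0<\lambda\leq1$ and for $1<\lambda<2$ was obtained by Sugiyama \cite{Sug2,Sug3}. These results, like those of \cite{Gue}, rely on the self-interaction term that vanishes for $\lambda=0$. In three space dimensions, the analogue of \eqref{W} has global solutions for small data \cite{Lin}.

Several ingredients of our construction come from other settings. The splitting of a linear wave at a sudden change of speed was computed by Morgenthaler \cite{Mor}. Oscillating coefficients tuned to a sequence of scales appear in the counterexamples of Colombini, De Giorgi and Spagnolo \cite{CDS} for $u_{tt}=a(t)u_{xx}$. There the coefficient is prescribed and rough, whereas here it is smooth and the solution itself accelerates its oscillations. The use of infinitely many layers, each amplifying a very small seed of the next one, follows the strategy of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} for the forced Euler equations.

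\subsection{Outline}
In Section \ref{sec:der} we rewrite \eqref{W} with $u$ as the evolution variable and define the mass. Section \ref{sec:mr} contains the theorems, and Section \ref{sec:pre} three lemmas on the propagation of waves. One stage of the construction is carried out in Section \ref{sec:stage}. The stages are assembled in Section \ref{sec:bu}.

\section{Derivation}\label{sec:der}

\subsection{The equation along the level curves}
The solutions that we construct satisfy $R,S>0$. We may then use $\tau\eqdef u$ and $x$ as independent variables. Let
\begin{equation*}
\theta(\tau)\eqdef\tfrac12\log c(\tau),\qquad a\eqdef\frac cR,\qquad b\eqdef\frac cS,\qquad D_+\eqdef\partial_\tau+a\,\partial_x,\qquad D_-\eqdef\partial_\tau-b\,\partial_x .
\end{equation*}
The integral curves of $D_\pm$ are the $\pm$ characteristics $\ud x=\pm c\,\ud t$, and \eqref{Ric} becomes
\begin{equation}\label{L}
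D_-R\ =\ \theta'\,(R-S),\qquad D_+S\ =\ \theta'\,(S-R).
\end{equation}
Conversely, let $(R,S)$ be a positive solution of \eqref{L}, and put $p\eqdef(R+S)/2$ and $q\eqdef(R-S)/(2c)$. Then \eqref{L} is equivalent to
\begin{equation*}
p\,q_\tau\ =\ q\,p_\tau+p_x,\qquad p\,p_\tau\ =\ c^2\,(q\,q_\tau+q_x).
\end{equation*}
The first equation says that $\ud t\eqdef(\ud\tau-q\,\ud x)/p$ is closed. The second says that $u=\tau$, regarded as a function of $(t,x)$, solves \eqref{W}, with $u_t=p$ and $u_x=q$.

In \eqref{L} the speed depends only on the evolution variable, so we can use it as a control. We also record the following consequence of \eqref{L}:
\begin{equation}\label{nu}
D_-a+D_+b\ =\ \theta'\,\nu\,(a+b),\qquad \nu\ \eqdef\ R/S+S/R .
\end{equation}

\subsection{The mass}
Consider the form $\omega\eqdef(u_t/c)\,\ud x+c\,u_x\,\ud t$. It satisfies
\begin{equation}\label{flux}
\omega=R\,\ud t=\ud u\ \text{ on $+$ characteristics},\qquad \omega=-S\,\ud t=-\ud u\ \text{ on $-$ characteristics}.
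\end{equation}
On a level curve of $u$ it equals
\begin{equation}\label{rho}
\ud m\ \eqdef\ \rho\,\ud x,\qquad \rho\ \eqdef\ \frac{2}{a+b}\ =\ \frac{2\,R\,S}{c\,(R+S)} .
\end{equation}
The \emph{mass} of an arc of a level curve is $\int\ud m$, and its \emph{length} is $\int\ud x$. Let $\Delta$ be a triangle with base $I\subset\{u=h\}$, whose left and right sides $\Gamma_+$ and $\Gamma_-$ are $+$ and $-$ characteristics. Integrating \eqref{bal} over $\Delta$ gives
\begin{equation*}
2\,\big(u(\text{vertex})-h\big)\ =\ \int_{\Gamma_+}\!R\,\ud t+\int_{\Gamma_-}\!S\,\ud t\ =\ \int_I\ud m\ -\iint_\Delta\frac{c'}{2c^2}\left(R^2+S^2\right)\ud x\,\ud t .
\end{equation*}
This is our counterpart of \cite[Lemma 5]{Gue}. We use it in the local form of Lemma \ref{lem:pair}.

A \emph{slice} is a pair $(R,S)$ of smooth positive functions on a compact interval of a level $\{\tau=h\}$, written as functions of $m$. A \emph{trapezoid} is a region $h\leq\tau\leq h'$ bounded on the left by a $+$ characteristic and on the right by a $-$ characteristic; its top may be a point. A slice \emph{leads to} a second one if \eqref{L} has a smooth positive solution on a trapezoid whose top is the second slice and whose base is part of the first. This relation is transitive. It is also preserved when both slices are multiplied by a constant $P>0$, because $(R,S,x)\mapsto(PR,PS,x/P)$ preserves \eqref{L} and the mass.

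\subsection{Affine solutions}
Affine functions solve \eqref{W} for every $c$. We call a constant gradient $(p,q)$ a \emph{state}. Its Riemann variables $p\pm cq$ are affine in $c$. When the speed passes from $c$ to $z\,c$, they become
\begin{equation}\label{mix}
\tfrac{1+z}{2}\,R+\tfrac{1-z}{2}\,S\qquad\text{and}\qquad \tfrac{1-z}{2}\,R+\tfrac{1+z}{2}\,S .
\end{equation}
For $z\leq1$ these are convex combinations of $R$ and $S$.

\section{Main results}\label{sec:mr}

We first recall the classical local theory, see \cite{HKM,Tay}.

\begin{thm}\label{thm:ex}
Let $c$ satisfy \eqref{hyp} and let $u_0,u_1\in C_c^\infty(\R)$. Then \eqref{W} has a unique smooth solution on a maximal interval $[0,T_{max}[$, and
\begin{equation*}
T_{max}<+\infty\quad\implies\quad\limsup_{t\to T_{max}}\ \|(u_t,u_x)(t)\|_{L^\infty}\ =\ +\infty .
\end{equation*}
\end{thm}

The next theorem answers the question of \cite{GHZ2}.

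\begin{thm}\label{thm:bu}
There are constants $C_k$ with the following property. For every $\eps_0>0$ there exist a speed $c$ satisfying \eqref{hyp} and
\begin{equation*}
\|c-1\|_{C^k(\R)}\ \leq\ C_k\,\eps_0\qquad\text{for all }k\geq0,
\end{equation*}
and initial data $u_0,u_1\in C_c^\infty(\R)$, such that \eqref{W} has no $C^2$ solution on $[0,+\infty[\,\times\R$. In particular $T_{max}<+\infty$.
\end{thm}

It is a consequence of a more precise statement. A \emph{characteristic triangle} for a solution $u$ is a set $\{0\leq t\leq T,\ X(t)\leq x\leq Y(t)\}$ with $X'=c(u)$, $Y'=-c(u)$ and $X(T)=Y(T)$.

\begin{thm}\label{thm:sc}
The speed and the data in Theorem \ref{thm:bu} can be chosen so that \eqref{W} has a smooth solution on an increasing sequence of characteristic triangles $\Delta_N$, whose bases lie in a fixed bounded interval, and
\begin{equation*}
u_t\ >\ c(u)\,|u_x|\quad\text{in }\Delta_N,\qquad \lim_{N\to\infty}\ \max_{\Delta_N}u\ =\ +\infty .
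\end{equation*}
\end{thm}

\begin{rem}
Thus the amplitude itself is unbounded in a bounded part of the domain of determinacy of the data. For the variational wave equation this is excluded by the energy. We do not control the solution outside the triangles, so we do not claim that this is the first singularity in the time $t$.
\end{rem}

\begin{rem}
The speed is constructed together with the solution, and it oscillates infinitely many times as $u\to+\infty$. The theorems do not decide global existence for a prescribed non-monotone speed, such as the periodic one of nematic liquid crystals.
\end{rem}

\section{Preliminaries}\label{sec:pre}

Fix $\kappa\in[9/10,1[$ and a smooth non-decreasing function $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Our speeds take values in $[\kappa^2,1]$ and consist of two kinds of pieces. On a \emph{plateau}, $c$ is constant. On a \emph{switch} $[h,h+1]$ from a value $c_1$ to a value $c_2$, we set $c(\tau)=c_1+(c_2-c_1)\,\chi(\tau-h)$. For such speeds,
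\begin{equation}\label{cbound}
\|c-1\|_{C^k}\ \leq\ C_k\,(1-\kappa^2),\qquad \min(R,S)\ \leq\ \rho\ \leq\ 3\min(R,S).
\end{equation}

On a plateau the two waves slide across each other, and each keeps its profile as a function of the mass.

\begin{lem}\label{lem:pair}
Let $d>0$, and let the intervals $I$ and $I+d$ lie in the domain of a slice $(R,S)$ of level $h$. If $c$ is constant on $[h,h+d/2]$, this slice leads to the slice
\begin{equation*}
\big(R(m+d),\,S(m)\big),\qquad m\in I,
\end{equation*}
of level $h+d/2$. We say that the $S$ of $I$ is \emph{paired} with the $R$ of $I+d$.
\end{lem}

\begin{proof}
By \eqref{bal}, $\omega$ is closed on a plateau, so $m$ extends to a function with $\ud m=\omega$. By \eqref{flux}, the $\pm$ characteristics are the lines $m\mp\tau=\text{const}$. The solution is therefore $\big(R(m+\tau-h),S(m-\tau+h)\big)$. It exists on the whole trapezoid, since $t$ and $x$ are recovered from the closed forms
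\begin{equation*}
\ud(ct+x)=\frac cR\,\ud(\tau+m),\qquad \ud(ct-x)=\frac cS\,\ud(\tau-m).
\end{equation*}
It remains to translate $m$ by $d/2$ on the top.
\end{proof}

A \emph{gap} of a slice is an interval on which $R$ and $S$ are constant. A \emph{kink} is an interval between two gaps on which one of them is constant and the other is monotone. The next lemma carries gaps and kinks through a switch.

\begin{lem}\label{lem:switch}
Let $c$ be monotone on $[0,1]$. Consider smooth positive data for \eqref{L} on $\{0\}\times\R$ which coincide with two states to the left and to the right of a bounded interval. Assume that both states have $R,S>0$ for $0\leq\tau\leq1$, and that one of the following holds:
\begin{itemize}
\item[(a)] $c$ is non-increasing;
\item[(b)] initially, one of $R,S$ is constant and the other is monotone.
\end{itemize}
Then \eqref{L} has a smooth positive solution on $[0,1]\times\R$. In case (a), $R$ and $S$ remain between the initial values of $\inf\min(R,S)$ and $\sup\max(R,S)$. In case (b), they remain monotone in $x$.
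\end{lem}

\begin{proof}
The smooth solution continues as long as $(R,S)$ stays in a compact subset of $]0,+\infty[^2$ and $(R_x,S_x)$ stays bounded. By \eqref{nu},
\begin{equation}\label{ab}
D_-(a+b)=(a+b)\,(\theta'\nu-b_x),\qquad D_+(a+b)=(a+b)\,(\theta'\nu+a_x).
\end{equation}
Differentiating \eqref{L}, we find that $\alpha\eqdef(a+b)R_x$ and $\beta\eqdef(a+b)S_x$ solve the linear system
\begin{equation*}
D_-\alpha\ =\ \theta'(1+\nu)\,\alpha-\theta'\beta,\qquad D_+\beta\ =\ \theta'(1+\nu)\,\beta-\theta'\alpha .
\end{equation*}
It is thus enough to bound $R$ and $S$ from above and from below.

In case (a) we have $D_-R=|\theta'|(S-R)$ and $D_+S=|\theta'|(R-S)$, and the maximum principle applies. In case (b), the system has non-negative off-diagonal coefficients when it is written for $(\alpha,\beta)$ if $\theta'\leq0$, and for $(\alpha,-\beta)$ if $\theta'\geq0$. Initially one component vanishes and the other has a sign. Hence both components keep a sign, and $R$ and $S$ stay between their values in the two end states.
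\end{proof}

By finite speed of propagation, Lemma \ref{lem:switch} applies to a slice made of several gaps and kinks, as long as the gaps survive. A gap keeps its state during a switch, and its ends move inwards along characteristics. In particular,
\begin{equation}\label{loss}
\text{each end of a gap in which $R,S\geq1/K$ moves by a length at most $K$.}
\end{equation}

The last lemma shows that a small wave which leaves a switch can be prescribed at will, by a choice of the incoming wave of the same family. Let $\mathscr S$ be the space of smooth functions on $\R$ that vanish on $]-\infty,0]$. We write $\|\psi\|_k\eqdef\max_{i\leq k}\sup|\psi^{(i)}|$, which may be infinite.

\begin{lem}\label{lem:back}
There are integers $1\leq n_1\leq n_2\leq\cdots$ with the following property. Let $K\geq2$, $0<H\leq K$ and $\int_0^H|\theta'|\,\ud\tau\leq1/4$. Let $(\bar R,\bar S)(\tau)\in[1/K,K]^2$ be the Riemann variables of a state, and let $\Gamma$ be one of its $+$ characteristics. For every $\psi\in\mathscr S$ with $\|\psi\|_1\leq K^{-n_1}$, there exist $\tilde\psi\in\mathscr S$ and a smooth positive solution of \eqref{L} on $[0,H]\times\R$, equal to $(\bar R,\bar S)$ to the right of $\Gamma$, such that
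\begin{equation*}
(R,S)=(\bar R,\bar S+\tilde\psi)\quad\text{at }\tau=0,\qquad S=\bar S+\psi\quad\text{at }\tau=H .
\end{equation*}
Here the argument of $\psi$ and $\tilde\psi$ is the mass measured leftwards from $\Gamma$. Moreover:
\begin{itemize}
\item[(i)] If $\|\psi\|_k\leq K^{-n_k}$, then $\|\tilde\psi\|_k\leq K^{n_k}\|\psi\|_k$.
\item[(ii)] For every $k$, the map $\psi\mapsto\tilde\psi$ preserves boundedness in $C^k_{loc}$.
\item[(iii)] Consider the strip between $\Gamma$ and the $+$ characteristic which ends at a mass $Y\geq0$ to its left. The solution in this strip depends only on $\psi|_{[0,Y]}$. The mass of its base is at most $\exp(K^{n_1}\|\psi\|_1)$ times the mass obtained for $\psi=0$.
\end{itemize}
The same holds with $R$ and $S$, left and right, and $+$ and $-$ exchanged.
\end{lem}

\begin{proof}
Label each $+$ characteristic by its mass $y$ at $\tau=H$, measured leftwards from $\Gamma$, and put $w\eqdef D_-y=-(a+b)\,y_x$. By \eqref{rho} and \eqref{ab}, the problem in the variables $(\tau,y)$ is
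\begin{gather*}
S_\tau=\theta'(S-R),\qquad R_\tau+w\,R_y=\theta'(R-S),\qquad w_\tau=\theta'\nu\,w,\\
R(0,y)=\bar R(0),\qquad S(H,y)=\bar S(H)+\psi(y),\qquad w(H,y)=2 .
\end{gather*}
Conversely, for a solution of this problem the form $\ud x\eqdef a\,\ud\tau-(a+b)\,w^{-1}\ud y$ is closed. If $R,S,w$ are bounded above and below by positive constants, we thus recover a solution of \eqref{L} on $[0,H]\times\R$.

Put $r\eqdef\ue^{-\theta}(R-\bar R)$ and $s\eqdef\ue^{-\theta}(S-\bar S)$. Given $r$, define
\begin{equation*}
s=\ue^{-\theta(H)}\psi+\int_\tau^H\theta'\,r,\qquad w=\bar w\,\exp\Big(-\int_\tau^H\theta'\,(\nu-\bar\nu)\Big),\qquad \bar w(\tau)\eqdef\frac{2\,\bar\rho(H)}{\bar\rho(\tau)},
\end{equation*}
and let $\hat r$ solve
\begin{equation}\label{tr}
\hat r_\tau+w\,\hat r_y=-\theta'\,s,\qquad \hat r(0,\cdot)=0 .
\end{equation}
We iterate the map $r\mapsto\hat r$, starting from $r=0$. Since $w>0$, all the iterates vanish for $y\leq0$, and their values for $y\leq Y$ depend only on $\psi|_{[0,Y]}$.

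Write $|r|_k\eqdef\sup_\tau\|r(\tau,\cdot)\|_k$, and let $n$ denote exponents that depend only on $k$. Suppose that $|r|_k\leq\|\psi\|_k\leq K^{-n_k}$, with $n_k$ large. Then $|s|_k\leq2\|\psi\|_k$ and $R,S\in[1/(2K),2K]$. On this range the derivatives of $\nu$ are bounded by powers of $K$, and so are $\bar w$ and $1/\bar w$. Hence $|w-\bar w|_k\leq K^n\|\psi\|_k$. Differentiating \eqref{tr} and integrating along its characteristics, we get
\begin{equation*}
|\hat r|_k\ \leq\ \tfrac14\,|s|_k+2^kH\,|w-\bar w|_k\,|\hat r|_k\ \leq\ \tfrac12\,\|\psi\|_k+\tfrac12\,|\hat r|_k .
\end{equation*}
So the bound $|r|_k\leq\|\psi\|_k$ holds for all the iterates. This applies in particular to $k=1$. For two iterates we then have
\begin{equation*}
|\hat r_1-\hat r_2|_0\ \leq\ \big(\tfrac1{16}+K^n\|\psi\|_1\big)\,|r_1-r_2|_0\ \leq\ \tfrac12\,|r_1-r_2|_0 ,
\end{equation*}
and the iteration converges uniformly.

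We next bound the derivatives of order $k\geq2$ on $\{y\leq Y\}$ without assuming that $\|\psi\|_k$ is small. Suppose that the derivatives of lower order are bounded there, uniformly along the iteration. Let $E(y)\eqdef\sup_\tau|\partial_y^kr(\tau,y)|$, and define $\hat E$ likewise. Then $|\partial_y^ks|+|\partial^k_yw|\leq C(1+E)$. The derivatives of order $k$ enter the differentiated equation \eqref{tr} linearly. Since $w$ is bounded below, we can parametrise its characteristics by $y$, and we obtain
\begin{equation*}
\hat E(y)\ \leq\ C\int_0^y\big(1+E+\hat E\big).
\end{equation*}
By Gronwall's lemma, the bound $E\leq\ue^{3Cy}$ passes from $r$ to $\hat r$. By induction on $k$, the limit is smooth in $y$, with $C^k$ bounds on $\{y\leq Y\}$ that depend on $\psi$ only through $\|\psi\|_{C^k([0,Y])}$. Smoothness in $\tau$ follows from the equations.

Finally, the mass at $\tau=0$ is $\tilde y(y)=\int_0^y2/w(0,\cdot)$, and $\tilde\psi(\tilde y(y))=\ue^{\theta(0)}s(0,y)$. The estimates on $s$ and $w$ give (i)--(iii), after increasing the $n_k$. The last assertion follows from the symmetry $x\mapsto-x$.
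\end{proof}

\section{Growth of the mass}\label{sec:stage}

Let $R_*\eqdef1+\kappa^2$ and $S_*\eqdef1-\kappa^2$ be the Riemann variables of the state $(1,1)$ at the speed $\kappa^2$. For an integer $M$ and $\varphi=(\varphi_-,\varphi_+)\in\mathscr S^2$, we denote by $\Sigma(M,\varphi)$ the slice
\begin{equation*}
R=R_*+\varphi_+(m),\qquad S=S_*+\varphi_-(-m),\qquad |m|\leq M^{12}.
\end{equation*}
We show that an almost constant slice can lead to an almost constant slice of much larger mass, whose deviation from the constant is prescribed.

\begin{pro}\label{pro:stage}
There exist $\sigma>0$ and $N_k\geq1$ $(k\geq1)$, depending only on $\kappa$, and for every integer $\Lambda\geq2$ a number $M_0(\Lambda)$, such that the following holds for every integer $M\geq M_0(\Lambda)$. There are $H\geq1$, $P>0$ and a speed $c$ on $[0,H]$, made of plateaus and switches, with $c(0)=c(H)=\kappa^2$. To every $\psi\in\mathscr S^2$ with $\|\psi\|_1\leq\ue^{-N_1M}$ correspond $\varphi\in\mathscr S^2$ and a solution by which
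\begin{equation*}
\Sigma(M,\varphi)\ \text{ at the level $0$ leads to }\ P\,\Sigma(\Lambda M,\psi)\ \text{ at the level $H$}.
\end{equation*}
Moreover:
\begin{itemize}
\item[(i)] If $\|\psi\|_k\leq\ue^{-N_kM}$, then $\|\varphi\|_k\leq N_k\,\ue^{-\sigma M}+\ue^{N_kM}\|\psi\|_k$.
\item[(ii)] For every $k$, the map $\psi\mapsto\varphi$ preserves boundedness in $C^k_{loc}$.
\item[(iii)] Let $I$ be an interval of the last slice containing $0$, possibly $I=\{0\}$. The trapezoid with top $I$, and the solution in it, depend only on the restriction of the last slice to $I$. Its base contains the point $m=0$.
\end{itemize}
\end{pro}

The mechanism is as follows. Many oscillations of $c$ amplify three very small kinks. They produce narrow gaps where $S$ is large, and a narrow gap where $R$ is almost zero. By \eqref{cbound}, a gap in which one Riemann variable is small has a large length for its mass. By \eqref{mix}, lowering $c$ makes both variables comparable to the larger one, while the length hardly changes. We use this effect twice: first to obtain a long gap where $R$ is small, and then to spread the large values of $S$ over a comparable length.

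\begin{proof}
In Steps 1--3 we treat $\psi=0$, and we call the result the reference solution. Constants $C$ and $O(\cdot)$ may depend on $\kappa$ and $\Lambda$, but not on $M$. The integer $M$ is large compared with them.

\medskip\noindent\textbf{\textit{Step 1: The parameters.}}
Put
\begin{equation*}
\eta\eqdef M^{-3},\qquad \eps\eqdef M^{-6},\qquad b_0\eqdef\frac{1-\kappa}{48},\qquad G_1\eqdef\frac{\Lambda^{12}}{b_0^2},\qquad z_0\eqdef\frac{\kappa}{1-\eps}\leq\frac{1+\kappa}2 .
\end{equation*}
Let $\eta_1\eqdef\frac{1+z_0}2\eta+\frac{1-z_0}2\eps\in[\eta/2,\eta]$, and define $G_2$ by
\begin{equation}\label{G2}
\frac{(1+\kappa)\,\eta_1+(1-\kappa)\,G_2}{(1-\kappa)\,\eta_1+(1+\kappa)\,G_1}\ =\ \frac{R_*}{S_*}.
\end{equation}
Then $G_1\leq G_2\leq\bar G$, with $\bar G$ independent of $M$. Fix $0<\delta\leq1/(2\bar G)$ such that $\kappa^2$ is an integer power of $1/(1+\delta)$.

The successive plateau values $c_0=\kappa^2,c_1,\dots,c_n$ of the speed are given by
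\begin{itemize}
\item $M$ round trips $\kappa^2\to\kappa\to\kappa^2$,
\item then $L$ round trips $\kappa^2\to(1+\delta)\kappa^2\to\kappa^2$, where $L$ is chosen below,
\item then increasing steps of ratio $1+\delta$, up to $c_n=1/(1+\delta)$.
\end{itemize}
They are followed by three last switches, to $1-\eps$, to $\kappa$ and to $\kappa^2$.

We define amplitudes $j^i=(j^i_1,j^i_2,j^i_3)$ for $0\leq i\leq n$, downwards from $i=n$, by
\begin{equation}\label{amp}
j^{i+1}=\frac{c_i+c_{i+1}}{2\,c_i}\,j^i,\qquad j^n_l=\frac{G_l-1+\kappa}{1+\kappa/c_n}\quad(l=1,2),\qquad j_3^n=\frac{2-\eps-\eta}{1+(1-\eps)/c_n}.
\end{equation}
The three components of $j^n$ lie in $[1/2,\bar G]$. The inequality $1+z\geq2\sqrt z$ shows that $j^i/\sqrt{c_i}$ is non-decreasing in $i$. Together with $\eta\geq\eps$, it also gives $j^n_3\leq\sqrt{c_n}$. Therefore
\begin{equation}\label{amp2}
0<j^i_1,\,j^i_2\leq\bar G,\qquad 0<j_3^i\leq\sqrt{c_i}.
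\end{equation}
A round trip of ratio $z$ multiplies $j$ by $(1+z)^2/(4z)>1$. We choose $L$, independently of $M$, so that $|j^{2M}|\leq1$ in the maximum norm. With $\ue^\sigma\eqdef(1+\kappa)^2/(4\kappa)$, we then have
\begin{equation}\label{amp3}
|j^0|\leq\ue^{-\sigma M},\qquad |j^i|\leq2\ \text{ for }i\leq2M,\qquad \sum_{i\leq n}|j^i|\leq C,\qquad n\leq2M+C .
\end{equation}

\medskip\noindent\textbf{\textit{Step 2: Amplification.}}
We arrange that, at the end of the plateau of speed $c_i$, the slice consists of four gaps separated by three kinks. From left to right, the gaps and their states $(p,q)$ are
\begin{equation*}
A_1:\Big(1+j^i_1,\,1-\frac{j^i_1}{c_i}\Big),\quad A_2:\Big(1+j^i_2,\,1-\frac{j^i_2}{c_i}\Big),\quad A_0:(1,1),\quad A_3:\Big(1-j^i_3,\,1-\frac{j^i_3}{c_i}\Big).
\end{equation*}
Thus $R=1+c_i$ from $A_1$ to $A_0$, and $S=1-c_i$ from $A_0$ to $A_3$.

For $i=0$, we give the mass $M^{10}$ to each of $A_1,A_2,A_3$, and the mass $1$ and the profile $\chi$ to each kink. The gap $A_0$ fills the rest of $[-M^{12},M^{12}]$. This is a slice $\Sigma(M,\varphi^0)$ with
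\begin{equation}\label{phi0}
\|\varphi^0\|_k\ \leq\ N_k\,\ue^{-\sigma M}.
\end{equation}

After a switch from $c_i$ to $\tilde c=z\,c_i$, the Riemann variables in the side gaps are
\begin{equation}\label{after}
\begin{aligned}
A_l\ (l=1,2):&\qquad R=1+\tilde c-(z-1)\,j^i_l, & S&=1-\tilde c+(1+z)\,j^i_l,\\
A_3:&\qquad R=1+\tilde c-(1+z)\,j^i_3, & S&=1-\tilde c+(z-1)\,j^i_3 .
\end{aligned}
\end{equation}
Take $\tilde c=c_{i+1}$ with $i<n$. In $A_1$ and $A_2$ we have $(z-1)j^i_l\leq1/2$, so $R\geq1$ and $S\geq1-\tilde c$. In $A_3$, \eqref{amp2} gives $R=1+\tilde c-2j_3^{i+1}\geq(1-\sqrt{\tilde c})^2$. There we also have $S\geq1-\tilde c$ if $z>1$, while for $z<1$ the new $S$ is a convex combination of the previous $R$ and $S$.

Hence $R,S\in[1/C,C]$ in all four states during these $n$ switches. During the first $2M$ of them we even have
\begin{equation}\label{K0}
R,\,S\ \in\ [1/K_0,K_0],\qquad\text{with $K_0\geq2$ depending only on $\kappa$}.
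\end{equation}
Lemma \ref{lem:switch}(b) applies to each kink. After the switch, $R$ and $S$ are monotone between consecutive gaps, so they obey the same bounds there.

Write the slice after the switch as $[m_1,m_2]$, and let $d$ be the total mass outside $A_0$. We pair the $S$ of $[m_1,m_2-d]$ with the $R$ of $[m_1+d,m_2]$, which fixes the duration of the plateau of speed $c_{i+1}$. Suppose that the mass of $A_0$ exceeds $d$. To the left of $A_0$, the pairing keeps $S$ and replaces $R$ by $1+c_{i+1}$. To the right of $A_0$, it keeps $R$ and replaces $S$ by $1-c_{i+1}$. The mass of $A_0$ decreases by $d$, and the other six masses are unchanged. By \eqref{amp} and \eqref{after}, the new slice has the required form with the index $i+1$.

We must check that the gaps survive. Let $\rho_0(c)\eqdef(1-c^2)/c$ be the density in $A_0$. Before and after the switch from $c_i$ to $c_{i+1}$, the variables $R$ and $S$ are everywhere within $O(|j^i|)$ of their values in $A_0$. Hence $\rho=\rho_0(c)\,\ue^{O(|j^i|)}$. Let $\mu$ be the mass of a side gap or of a kink, divided by $\rho_0(c)$. By \eqref{loss}, one switch replaces $\mu$ by $\ue^{O(|j^i|)}\mu+O(1)$. It follows from \eqref{amp3} that, for all $i\leq n$,
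\begin{equation}\label{masses}
M^{10}/C\ \leq\ \text{mass of }A_1,A_2,A_3\ \leq\ C\,M^{10},\qquad \text{mass of each kink}\ \leq\ C\,M .
\end{equation}
The length of $A_0$ is initially at least $3M^{12}$, because $\rho_0(\kappa^2)<1/2$. It decreases by $O(M^{10})$ at each step, so it stays above $2M^{12}$. In particular the mass of $A_0$ always exceeds $d$, and the induction on $i$ is complete.

\medskip\noindent\textbf{\textit{Step 3: The last three switches.}}

\emph{From $c_n$ to $1-\eps$.} The ratio satisfies $\delta/2\leq z-1\leq\delta$. By \eqref{after}, $R,S\in[1/C,C]$ in $A_1$ and $A_2$. In $A_0$ the final value of $S$ is $\eps$. In $A_3$ the final value of $R$ is $\eta$, by \eqref{amp}, and $S\geq1/C$. Thus Lemma \ref{lem:switch}(b) applies again, and by \eqref{loss} each length changes by at most $2M^6$. By \eqref{cbound} and \eqref{masses}, the masses are now at least
\begin{equation*}
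M^{10}/C\ \text{ for }A_1,A_2,\qquad M^6\ \text{ for }A_0,\qquad M^7/C\ \text{ for }A_3 .
\end{equation*}
The three intervals between the gaps have mass $O(M^6)$.

We apply Lemma \ref{lem:pair} with $I$ running from the left end of the slice to the right end of $A_0$. We choose the shift $d=O(M^6)$ so that the last $M^6$ units of mass of $A_0$ are paired with the first $M^6$ units of $A_3$. The new slice ends on the right with a gap, still called $A_3$, in which
\begin{equation*}
(R,S)=(\eta,\eps),\qquad\text{mass}=M^6,\qquad\text{length}\geq M^{12}/3 .
\end{equation*}
The gaps $A_1$ and $A_2$ lose the mass $d$ at their right ends and keep their states. The interval between them has mass $O(M^6)$, and $R,S\in[1/C,C]$ on it.

\emph{From $1-\eps$ to $\kappa$.} We use Lemma \ref{lem:switch}(a). By \eqref{mix}, in $A_3$ we obtain $R=\eta_1$ and $S\geq(1-\kappa)\eta/4$. Its length is still at least $M^{12}/4$, so its mass is at least $3b_0M^9$. In $A_l$, $l=1,2$, we obtain
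\begin{equation*}
S=1-\kappa+(1+\kappa/c_n)\,j^n_l=G_l ,
\end{equation*}
and the mass is at least $M^{10}/C$. The interval between $A_1$ and $A_2$ has length $O(M^6)$ and bounded density, so its mass is $O(M^6)$.

Let $I$ consist of this interval and of the adjacent $b_0M^9$ units of mass in each of $A_1$ and $A_2$. Its mass is less than $3b_0M^9$, so we can pair the $S$ of $I$ with the $R$ of a subinterval of $A_3$. The new slice begins and ends with gaps, still called $A_1$ and $A_2$, in which
\begin{equation*}
(R,S)=(\eta_1,G_l),\qquad\text{mass}=b_0M^9,\qquad\text{length}\geq b_0M^{12}/3 .
\end{equation*}

\emph{From $\kappa$ to $\kappa^2$.} We use Lemma \ref{lem:switch}(a) once more. The two gaps lose a length $O(M^3)$. By \eqref{mix}, they now satisfy $\min(R,S)\geq(1-\kappa)G_1/2$. Each of them therefore has mass at least
\begin{equation*}
\frac{b_0M^{12}}4\cdot\frac{(1-\kappa)\,G_1}2\ =\ 6\,b_0^2\,G_1\,M^{12}\ =\ 6\,(\Lambda M)^{12}.
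\end{equation*}
We finally pair the $S$ of a subinterval of $A_1$ with the $R$ of a subinterval of $A_2$, both of this mass. By \eqref{mix} and \eqref{G2}, the result is the constant slice
\begin{equation*}
(R,S)=P\,(R_*,S_*),\qquad |m|\leq3\,(\Lambda M)^{12},
\end{equation*}
with $0<P\leq C$. We call its level $H$. The speed is now defined on $[0,H]$.

\medskip\noindent\textbf{\textit{Step 4: Prescribing $\psi$.}}
Let $\Gamma_+$ and $\Gamma_-$ be the backward characteristics of the reference solution from the point $m=0$ of the last slice. Between them we keep the reference solution. We modify it to the left of $\Gamma_+$ and to the right of $\Gamma_-$, and these two modifications are independent.

The \emph{left strip} is the union of the $+$ characteristics that reach the left half of the last slice. It lies in $A_1$ during every switch. We divide $[0,H]$ into alternating active and passive intervals. Each switch is an active interval and each plateau is a passive one, with one exception: the switches to $1-\eps$ and from $1-\eps$, together with the plateau between them, form a single active interval. Steps 2 and 3 give two properties.
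\begin{itemize}
\item On an active interval, the reference solution is a single state in the strip.
\item On a passive interval, $c$ is constant, and every $-$ characteristic that lies in the strip at the end has entered it through $\Gamma_+$ during the interval. Indeed, these pairings take $R$ from a gap to the right of $A_1$.
\end{itemize}

We go through the intervals downwards from $\tau=H$, starting with the perturbation $P\psi_-$ of $S$ on the mass $(\Lambda M)^{12}$ to the left of $\Gamma_+$. On a passive interval we keep the perturbation of $S$ unchanged, as a function of the mass measured from $\Gamma_+$. On an active interval we apply Lemma \ref{lem:back}.

Suppose that the modified strip has at most the mass of the reference strip at the ends of all the intervals. Then the pieces fit together. Indeed, Lemma \ref{lem:back} needs an unperturbed $R$ at the beginning of an active interval, and it leaves a perturbation of $R$ at the end. By Lemma \ref{lem:pair} and the second property, this perturbation exits through the left boundary during the next passive interval. It is replaced by the reference values that enter through $\Gamma_+$. The perturbations vanish to infinite order on $\Gamma_+$, so the resulting solution is smooth.

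It remains to check the hypotheses of Lemma \ref{lem:back} and the condition on the masses. Every active interval has $\int|\theta'|\leq2|\log\kappa|\leq1/4$. By \eqref{K0} we can take $K=K_0$ on the first $2M$ of them. We can take $K=C$ on the next $n-2M\leq C$, and $K=M^7$ on those of Step 3. For $M\geq M_0(\Lambda)$, the product of all these values of $K$ and of $\max(1,P)$ is at most $K_0^{3M}$.

Choose $N_k\geq10\,n_k\log K_0$, large enough for \eqref{phi0}; it depends only on $\kappa$ and $k$. If $\|\psi\|_k\leq\ue^{-N_kM}$, then by Lemma \ref{lem:back}(i) and downward induction, all the successive perturbations have norm
\begin{equation}\label{pert}
\|\cdot\|_k\ \leq\ K_0^{3Mn_k}\,\|\psi\|_k\ \leq\ K_0^{-7Mn_k},
\end{equation}
and the smallness required in the lemma holds at each step. For $k=1$, \eqref{pert} shows that the product of the exponential factors in Lemma \ref{lem:back}(iii) is at most $3$. At $\tau=H$ the modified strip has one third of the mass of the reference strip. The condition on the masses therefore holds at every step.

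The \emph{right strip} is the union of the $-$ characteristics that reach the right half of the last slice. It lies in $A_2$ during the last switch, and in $A_3$ during all the others. Here each switch is an active interval and each plateau is a passive one, because every pairing takes $S$ from a gap to the left of the one containing the strip. The same argument applies, with the mirror version of Lemma \ref{lem:back} and the perturbation $P\psi_+$ of $R$.

At $\tau=0$ we obtain part of a slice $\Sigma(M,\varphi)$. The functions $\varphi_\mp-\varphi^0_\mp$ are translates of the last perturbations, and they start at the feet of $\Gamma_\pm$, in $A_1$ and $A_3$ respectively. Now (i) follows from \eqref{phi0} and \eqref{pert}. Properties (ii) and (iii) follow from the corresponding parts of Lemma \ref{lem:back}.
\end{proof}

\section{Blow-up results}\label{sec:bu}

We apply Proposition \ref{pro:stage} infinitely many times. Letting $\Lambda$ tend slowly to infinity makes the initial data $C^\infty$.

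\begin{proof}[Proof of Theorem \ref{thm:sc}]
Fix $\kappa\in[9/10,1[$ with $1-\kappa^2\leq\eps_0$.

\medskip\noindent\textbf{\textit{Step 1: The speed.}}
Take a large integer $\Lambda_1$, and then a large integer $M_1\geq M_0(\Lambda_1)$. Put $M_{n+1}\eqdef\Lambda_nM_n$. Let $\Lambda_{n+1}\eqdef\Lambda_n+1$ if $M_{n+1}\geq M_0(\Lambda_n+1)$, and $\Lambda_{n+1}\eqdef\Lambda_n$ otherwise. Then $M_n\geq M_0(\Lambda_n)$ for all $n$, and $\Lambda_n\to\infty$. Hence for every $k$ there is an index $n(k)$ such that
\begin{equation}\label{small}
2\,N_k\,\ue^{-\sigma M_{n+1}}\ \leq\ \ue^{-(N_k+\sigma)M_n}\qquad\text{for }n\geq n(k).
\end{equation}
If $\Lambda_1$ is large enough, we can take $n(1)=1$.

Let $H_n$ be the height given by Proposition \ref{pro:stage} for $(\Lambda_n,M_n)$. Put $h_1\eqdef0$ and $h_{n+1}\eqdef h_n+H_n$, so that $h_n\to+\infty$. We define $c$ on $[h_n,h_{n+1}]$ by translating the speed of the proposition, and we set $c=\kappa^2$ on $]-\infty,0]$. By \eqref{cbound}, $c$ satisfies \eqref{hyp} and the bounds of Theorem \ref{thm:bu}.

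\medskip\noindent\textbf{\textit{Step 2: The first slice.}}
For $N\geq2$, put $\varphi^{N,N}\eqdef0$. For $n=N-1,\dots,1$, let $\varphi^{n,N}$ correspond to $\psi=\varphi^{n+1,N}$ in the $n$-th stage. By \eqref{small}, Proposition \ref{pro:stage}(i) and downward induction,
\begin{equation*}
\|\varphi^{n,N}\|_k\ \leq\ 2\,N_k\,\ue^{-\sigma M_n}\qquad\text{for }n(k)\leq n\leq N .
\end{equation*}
The case $k=1$ shows that the definition is legitimate. For general $k$, we apply (ii) to the finitely many stages below $n(k)$, and find that $(\varphi^{1,N})_N$ is bounded in $C^k_{loc}$. A subsequence thus converges in $C^\infty_{loc}$ to some $\varphi\in\mathscr S^2$. We have $\|\varphi\|_0\leq S_*/2$ if $M_1$ is large.

By transitivity and scaling, $\Sigma(M_1,\varphi^{1,N})$ leads to a constant slice of level $h_N$. Let $\mathcal T_N$ be the trapezoid whose top is the point $m=0$ of that slice. By (iii), $\mathcal T_N$ and the solution in it do not change when the construction is started from any $N'\geq N$. Hence the $\mathcal T_N$ form an increasing sequence. They carry one smooth positive solution of \eqref{L}, and their bases are parts of the slice $\Sigma(M_1,\varphi)$.

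We return to the variables $(t,x)$, with the origin at the point $m=0$ of the first slice. Each line $x=\text{const}$ meets $\mathcal T_N$ in an interval, on which $t_\tau=1/p>0$. The change of variables is therefore a diffeomorphism, and it gives a smooth solution $u$ of \eqref{W} with $R,S>0$. This solution equals $h_N$ at the vertex of $\mathcal T_N$.

\medskip\noindent\textbf{\textit{Step 3: The initial data.}}
Define increasing diffeomorphisms $f_\pm$ of $\R$ by
\begin{equation*}
2\kappa^2f_+'=R_*+\varphi_+(2f_+),\qquad 2\kappa^2f_-'=S_*+\varphi_-(2f_-),\qquad f_\pm(0)=0,
\end{equation*}
and let $v\eqdef f_+(\kappa^2t+x)+f_-(\kappa^2t-x)$. Then $v$ solves \eqref{W} in $\{v\leq0\}$, where $c=\kappa^2$, and its mass function is $m=f_+-f_-$. On the curve $\{v=0\}$ we have $m=2f_+=-2f_-$.Let $\mathcal C\eqdef\{2f_+\leq M_1^{12},\ 2f_-\leq M_1^{12}\}$, which is a backward cone. The curve $\mathcal C\cap\{v=0\}$ carries exactly the slice $\Sigma(M_1,\varphi)$. Thus $v$ extends $u$ smoothly to the past.

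The set $\mathcal C\cap\{v\geq0\}$ is compact. Choose a time $t_0$ below it, and let $J\eqdef\mathcal C\cap\{t=t_0\}$. We take for $(u_0,u_1)$ the pair $(v,v_t)(t_0,\cdot)$, multiplied by a smooth cut-off function equal to $1$ near $J$. Prolonging the sides of $\mathcal T_N$ down to $t=t_0$ gives a characteristic triangle $\Delta_N$ with base in $J$, and
\begin{equation*}
\max_{\Delta_N}u\ =\ h_N\ \longrightarrow\ +\infty .
\end{equation*}
A translation in time brings $t_0$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bu}]
Take the speed and the data just constructed, and suppose that $\tilde u$ is a $C^2$ solution on $[0,+\infty[\,\times\R$. In $\Delta_N$, the difference $\zeta\eqdef\tilde u-u$ has zero initial data and satisfies
\begin{equation*}
\zeta_{tt}-c(u)^2\,\zeta_{xx}\ =\ \big(c(\tilde u)^2-c(u)^2\big)\,\tilde u_{xx}\ =\ O(|\zeta|).
\end{equation*}
The energy density $\zeta_t^2+c(u)^2\zeta_x^2+\zeta^2$ has a non-negative outgoing flux through both sides of $\Delta_N$. Gronwall's lemma gives $\zeta=0$ in $\Delta_N$.

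Since $c\geq\kappa^2$, all the triangles lie in the compact set $[0,|J|/(2\kappa^2)]\times J$, on which $\tilde u$ is bounded. This contradicts $\max_{\Delta_N}u\to+\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDS} F. Colombini, E. De Giorgi and S. Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 6:511--559, 1979.

\bibitem{CMZ} D. C\'ordoba and L. Mart\'inez-Zoroa. Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force. Preprint, 2023.

\bibitem{GHZ1} R. T. Glassey, J. K. Hunter and Y. Zheng. Singularities of a variational wave equation. \emph{J. Differential Equations}, 129:49--78, 1996.

\bibitem{GHZ2} R. T. Glassey, J. K. Hunter and Y. Zheng. Singularities and oscillations in a nonlinear variational wave equation. In \emph{Singularities and Oscillations}, IMA Vol. Math. Appl. 91, pages 37--60. Springer, 1997.

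\bibitem{Gue} B. Guelmame. On the blow-up scenario for some modified Serre--Green--Naghdi equations. \emph{Nonlinear Anal.}, 2022; arXiv version, March 2024.

\bibitem{HKM} T. J. R. Hughes, T. Kato and J. E. Marsden. Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity. \emph{Arch. Rational Mech. Anal.}, 63:273--294, 1977.

\bibitem{Lax} P. D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5:611--613, 1964.

\bibitem{Lin} H. Lindblad. Global solutions of quasilinear wave equations. \emph{Amer. J. Math.}, 130:115--157, 2008.

\bibitem{Mor} F. R. Morgenthaler. Velocity modulation of electromagnetic waves. \emph{IRE Trans. Microwave Theory Tech.}, 6:167--172, 1958.

\bibitem{Sug2} Y. Sugiyama. Formation of singularities for a family of 1D quasilinear wave equations. \emph{Indiana Univ. Math. J.}, 71, 2022.

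\bibitem{Sug1} Y. Sugiyama. Large data global well-posedness for a one-dimensional quasilinear wave equation. arXiv:2605.01814, 2026.

\bibitem{Sug3} Y. Sugiyama. Formation of singularities for a family of one-dimensional quasilinear wave equations beyond the variational case. arXiv:2606.23605, 2026.

\bibitem{Tay} M. E. Taylor. \emph{Pseudodifferential Operators and Nonlinear PDE}. Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
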